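\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper, total={6.4in, 9.4in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Hn}{\mathcal{H}^*}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\abar}{\underline{a}}
\newcommand{\bbar}{\underline{b}}
\newcommand{\tbar}{\underline{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
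\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\title{Galois Equivariance of Gluing for \\ Components of Hurwitz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  For a finite group $G$, we show that the absolute Galois group of $\Q$ acts by automorphisms on the monoid of components of Hurwitz schemes of marked $G$-covers of the projective line.
  Hence gluing two components defined over a number field $K$ always gives a component defined over $K$.
  This contains all three parts of a theorem of Seguin and answers the question behind it.
  The proof translates one set of branch points to infinity and normalizes the universal cover at the limit.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite group $G$ and a number field $K$.
Regular realizations of $G$ over $K$ can be sought as $K$-points of Hurwitz schemes, the moduli spaces of branched $G$-covers of $\P^1$ \cite{FV,RW}.
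A geometric component can only carry such a point if it is itself defined over $K$, so one wants ways of producing components with this property.

Over $\C$, the components of the spaces of marked covers are braid orbits of tuples of elements of $G$.
Concatenating tuples, which amounts to gluing covers, makes them into a monoid $\Comp(G)$; see \cite{EVW,Seg}.
The Galois group also acts on $\Comp(G)$.
Since the product is defined topologically, it is not evident that the action respects it.
Seguin \cite[Question 1.1]{Seg} raised the following problem, which is also recorded in the recent survey of D\`ebes \cite[Question 3.3]{Deb}.

\begin{question}
  \label{qn}
  Do the components defined over $K$ form a submonoid of $\Comp(G)$?
\end{question}

They do, by the following result.

\begin{theorem}
  \label{thm:main}
  For all $x,y \in \Comp(G)$ and all $\sigma \in \Gal(\Qbar \mid \Q)$,
  \[ \sigma.(xy) = (\sigma.x)(\sigma.y). \]
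  In particular, $xy$ is defined over $K$ whenever $x$ and $y$ are.
\end{theorem}

The main theorem of \cite{Seg} is an immediate consequence.
In its statement, exponents denote conjugation.

\begin{corollary}[{\cite[Theorem 1.2]{Seg}}]
  \label{cor:seguin}
  Suppose that $x,y \in \Comp(G)$ are defined over $K$ and have monodromy groups $H_1, H_2$, and put $H = \gen{H_1,H_2}$.
  \begin{enumerate}[label=(\roman*)]
    \item The product $xy$ is defined over $K$ when $H_1H_2 = H$.
    \item For some constant $M$ depending only on $G$, the product $xy$ is defined over $K$ when each conjugacy class of $H$ occurring as a local monodromy class of $xy$ occurs at least $M$ times.
    \item For some $\gamma,\gamma' \in H$ with $\gen{H_1^{\gamma},H_2^{\gamma'}} = H$, the product $x^{\gamma}y^{\gamma'}$ is defined over $K$.
  \end{enumerate}
\end{corollary}

Indeed, by Theorem~\ref{thm:main} the hypothesis in (i) can be dropped, $M = 1$ works in (ii), and $\gamma = \gamma' = 1$ works in (iii).

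Section~\ref{sn:prelim} recalls the definitions and a standard fact about normal varieties.
Section~\ref{sn:proof} proves Theorem~\ref{thm:main}.
The argument compares with earlier work as follows.

\begin{itemize}
  \item
    Seguin proves the three parts of Corollary~\ref{cor:seguin} separately.
    His proof of (i) starts from a theorem of Cau \cite[Th\'eor\`eme 3.2]{Cau}, which rests on the compactification of Hurwitz spaces by admissible covers and determines $\sigma.(xy)$ up to conjugating each factor.
    His proof of (ii) adds the lifting invariant and the Conway--Parker theorem.
    His proof of (iii) combines Hilbert's irreducibility theorem, patching over complete valued fields, and admissible covers.
    None of these tools is used here.
    Besides the standard description of the Hurwitz schemes, we need only covering space theory, normalization, and Riemann's theorem on removable singularities.
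  \item
    Reading the Galois action on a component from a degenerate cover is an established idea.
    It underlies Fried's Harbater--Mumford components \cite{Fri} and the work of Wewers \cite{Wew}, D\`ebes--Emsalem \cite{DE} and Cau \cite{Cau}.
    Ihara--Matsumoto \cite{IM} and Ihara--Nakamura \cite{IN} compute Galois actions on fundamental groups in the same spirit.
    Our proof is an elementary instance of this idea, and Lemma~\ref{lem:top}(i) is a topological form of Harbater's patching \cite{Har}.
    What we add is an explicit degeneration in which the base point specializes to the node.
    One marked point then serves both halves of the limit cover, so no conjugating elements appear.
  \item
    Over finite fields, Ellenberg--Landesman \cite{EL} and Landesman--Levy \cite[Theorem 8.1.2]{LL} use logarithmic geometry to prove a closely related compatibility: the Frobenius equivariance of certain stabilization maps, defined by gluing, on the cohomology of Hurwitz spaces.
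\end{itemize}

Theorem~\ref{thm:main} concerns components only.
It does not provide a $K$-point on $xy$, even when $x$ and $y$ have one.

\section{Preliminaries}
\label{sn:prelim}

Subsections~\ref{ssn:objects} and~\ref{ssn:galois} describe the setting, which is that of \cite[Section 2]{Seg}.
Subsection~\ref{ssn:normal} contains the analytic input.
Throughout, $\Qbar$ is the field of algebraic numbers in $\C$, and varieties may be disconnected.

\subsection{Main objects}
\label{ssn:objects}

\paragraph{Marked covers and tuples.}
A \emph{$G$-cover} of a topological space (resp.\ of a scheme) is a covering map (resp.\ a finite \'etale morphism) onto it, with an action of $G$ that is free and transitive on each geometric fiber.
Let $\Conf_r$ be the $\Q$-variety of configurations, that is, of sets of $r$ distinct points of $\A^1$.
A \emph{marked $G$-cover branched at} a configuration $\tbar$ is a $G$-cover of $\P^1 \setminus \tbar$ together with a point above $\infty$.
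It may be disconnected, and its monodromy around a point of $\tbar$ may be trivial.
It has no automorphism other than the identity.
Its \emph{monodromy group} is the stabilizer in $G$ of the connected component containing the marked point.

Over $\C$, lifting a loop based at $\infty$ from the marked point gives an element of $G$, the monodromy along that loop.
We use the following loops.
For an integer $k$, the loop $\ell_k$ descends from $\infty$ along the vertical half-line above $k$, runs counterclockwise around the circle of center $k$ and radius $1/3$, and returns along the half-line.
If $\tbar$ consists of integers $t_1 < \dots < t_r$, then $\ell_{t_1},\dots,\ell_{t_r}$ is a standard system of generators (a bouquet) of $\pi_1(\P^1(\C)\setminus\tbar,\infty)$.
The monodromies along these loops form the \emph{tuple} $(g_1,\dots,g_r)$ of the cover.
This identifies the isomorphism classes of marked $G$-covers branched at $\tbar$ with the tuples satisfying $g_1\cdots g_r = 1$.

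\paragraph{Hurwitz schemes and their components.}
We write $\Hn(G,r)$ for the fine moduli scheme of marked $G$-covers branched at $r$ points.
Its basic properties are the following; see \cite{FV,RW} for the construction, and \cite[\S 2.2]{Seg} or \cite[\S 1.2]{Deb} for the marked version.\footnote{
  Disconnected covers and trivial local monodromy cause no difficulty.
  A marked $G$-cover is induced from a unique connected marked cover under its monodromy group, and the points with trivial monodromy are extra points chosen outside the true branch locus.
}
\begin{enumerate}[label=(H\arabic*)]
  \item\label{H1}
    It is a $\Q$-scheme, finite \'etale over $\Conf_r$.
    The complement of the branch divisor in $\P^1 \times \Hn(G,r)$ carries a universal $G$-cover with a section above $\infty$, both defined over $\Q$.
  \item\label{H2}
    For $k = \Qbar$ or $\C$, taking fibers of the universal cover identifies the $k$-points above $\tbar \in \Conf_r(k)$ with the isomorphism classes of topological marked $G$-covers branched at $\tbar$ (Riemann's existence theorem).
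  \item\label{H3}
    Sending a cover to its tuple, with respect to any bouquet, identifies the geometric connected components of $\Hn(G,r)$ with the orbits of the braid group on product-one $r$-tuples.
\end{enumerate}
We call these the \emph{components of degree $r$}.
By \ref{H1}, they are irreducible, and each of them contains a cover branched at any given configuration of $r$ points.
The monoid $\Comp(G)$ is the set of components of all degrees, with the product induced by concatenation of tuples.
Its unit is the only component of degree $0$.

\subsection{The Galois action}
\label{ssn:galois}

Put $\Gamma_K = \Gal(\Qbar \mid K)$.
An element $\sigma \in \Gamma_{\Q}$ acts on the $\Qbar$-points and on the geometric components of any $\Q$-variety, compatibly with morphisms defined over $\Q$.
On $\Hn(G,r)$, it sends a marked cover $X$ to the conjugate marked cover $\sigma.X$, and the component $x$ containing $X$ to the component $\sigma.x$ containing $\sigma.X$.
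A component is \emph{defined over $K$} when it is fixed by $\Gamma_K$.

\subsection{Removable singularities}
\label{ssn:normal}

We use two classical facts.
First, the analytic space of a normal complex variety is normal, and a morphism of complex varieties is \'etale exactly where it is a local analytic isomorphism \cite[Expos\'e XII, \S\S 2--3]{SGA}.
Second, on a normal complex space, a bounded holomorphic function defined outside a nowhere dense closed analytic subset extends holomorphically \cite[Chapter 7]{GR}.
They have the following well-known consequence.

\begin{lemma}
  \label{lem:normal}
  Let $Y \to V$ be a finite morphism of normal complex varieties, both of the same pure dimension.
  Let $\Omega \subseteq V(\C)$ be open in the analytic topology, and let $N \subset \Omega$ be a nowhere dense closed analytic subset such that $Y \to V$ is \'etale above $\Omega \setminus N$.
  If $T \to \Omega$ is a finite covering map, then any isomorphism of coverings between $T$ and $Y(\C)$ above $\Omega \setminus N$ extends to a homeomorphism above $\Omega$.
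  If such an isomorphism exists, then $Y \to V$ is \'etale above $\Omega$.
\end{lemma}

\begin{proof}
  Give $T$ the complex structure for which $T \to \Omega$ is a local isomorphism.
  Then $T$ and $Y(\C)|_{\Omega}$ are normal complex spaces, finite over $\Omega$, in which the preimage of $N$ is nowhere dense.
  Locally on $\Omega$, each of them is a closed subspace of some $\Omega \times \C^d$ on which the last $d$ coordinates are bounded.
  The given isomorphism and its inverse are therefore described by bounded holomorphic functions, and they extend above $N$.
  By density, the extensions are inverse to each other.
  So $Y(\C)|_{\Omega}$ is biholomorphic to $T$ over $\Omega$, and its map to $\Omega$ is a local isomorphism.
\end{proof}

\section{The translation approach}
\label{sn:proof}

Fix integers $m,n \geq 1$ and put
\[
  \abar = \{-m,\dots,-1\}, \qquad
  \bbar = \{1,\dots,n\}, \qquad
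  \tbar(c) = \abar \cup (\bbar + c).
\]
We let $c$ tend to infinity.
In Subsection~\ref{ssn:surface}, we see that $\P^1 \setminus \tbar(c)$ breaks into $\P^1 \setminus \abar$ and $\P^1 \setminus \bbar$, joined at their base points.
In Subsection~\ref{ssn:top}, we check that deforming a pair of marked covers of these two lines concatenates their tuples.
In Subsection~\ref{ssn:alg}, we realize each such pair as a fiber of one algebraic family defined over $\Q$.
Conjugating that fiber proves the theorem, in Subsection~\ref{ssn:end}.

\subsection{Sending branch points to infinity}
\label{ssn:surface}

Let $Q \subset (\P^1_{\Q})^3$ be the closure of the affine plane $z = w + c$.
The added points $(z,w,c)$ are those with at least two infinite coordinates.
The surface $Q$ is normal.
Indeed, each of the three open sets where a given coordinate is finite is isomorphic to $\A^1 \times \P^1$.
Near the remaining point $(\infty,\infty,\infty)$, in the coordinates $(u,v,\tau) = (1/z,1/w,1/c)$, it is the ordinary quadric cone $(v-u)(\tau-u) = u^2$, which is normal.

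Consider the open subset
\[ U = \{ (z,w,c) \in Q \mid z \notin \abar, \ w \notin \bbar \}, \]
with its projection $c : U \to \P^1$ and the section $e(c) = (\infty,\infty,c)$.
For $c \neq \infty$, the coordinate $z$ identifies the fiber $U_c$ with $\P^1 \setminus \tbar(c)$, and $e(c)$ with $\infty$.
The fiber $U_{\infty}$ is the union of the two curves
\[
  L_1 = \{(z,\infty,\infty)\} \simeq \P^1 \setminus \abar
  \qquad\text{and}\qquad
  L_2 = \{(\infty,w,\infty)\} \simeq \P^1 \setminus \bbar.
\]
They meet at $e(\infty)$, which is the point at infinity of both.

\subsection{Relating limits and gluing}
\label{ssn:top}

This subsection is purely topological.
Let $\Delta \subset \P^1(\C)$ be the disk $|c| > m+n$, centered at $\infty$, and let $\Delta^* = \Delta \setminus \{\infty\}$.
For $c \in \Delta^*$, the set $\tbar(c)$ has $m+n$ elements.
For $D \subseteq \Delta$, we write $U_D$ for the part of $U(\C)$ above $D$.

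\begin{definition}
  A \emph{local family} is a $G$-cover $T$ of $U_{\Delta}$ with a continuous section above $e(\Delta)$.
  For $c \in \Delta^*$, its restriction $T_c$ to $U_c$ is a marked $G$-cover branched at $\tbar(c)$.
  Its \emph{limit} is the pair of marked $G$-covers $(T|_{L_1},T|_{L_2})$.
\end{definition}

\begin{lemma}
  \label{lem:top}
  Let $X_1$ and $X_2$ be marked $G$-covers branched at $\abar$ and $\bbar$, lying in components $x_1$ and $x_2$.
  Put $c_0 = m+n+1$.
  \begin{enumerate}[label=(\roman*)]
    \item There is a local family with limit $(X_1,X_2)$.
    \item For every local family $T$ with limit $(X_1,X_2)$, the cover $T_{c_0}$ lies in $x_1x_2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i)
  Since $|z| \leq m$ and $|w| \leq n$ together imply $|c| \leq m+n$, the space $U_{\Delta}$ is the union of its open subsets
  \[ V_1 = \{ |w| > n \} \supseteq L_1 \qquad\text{and}\qquad V_2 = \{ |z| > m \} \supseteq L_2. \]
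  Pull $X_1$ back to $V_1$ along $z$, and $X_2$ back to $V_2$ along $w$.
  The marked points trivialize $X_1$ over the disk $|z| > m$ and $X_2$ over the disk $|w| > n$.
  So both pullbacks are trivialized over $V_1 \cap V_2$, and we glue them by these trivializations.
  As $e(\Delta) \subseteq V_1 \cap V_2$, the common trivialization also provides the section.

  (ii)
  Let $c$ run through the real interval $[c_0,+\infty]$.
  For $a \in \abar$ and $b \in \bbar$, consider the loops
  \[ (\ell_a,\ \ell_a - c,\ c) \qquad\text{and}\qquad (\ell_b + c,\ \ell_b,\ c), \]
  where a sum or difference is $\infty$ as soon as one of its terms is.
  The finite points of $\ell_a$ have negative real part and those of $\ell_b$ have positive real part.
  Hence $\ell_a - c$ avoids $\bbar$ and $\ell_b + c$ avoids $\abar$, so both loops lie in $U_c$, with base point $e(c)$.
  For the same reason,
  \[ |\ell_a - c| \geq \max(|\ell_a|,c) \qquad\text{and}\qquad |\ell_b + c| \geq \max(|\ell_b|,c), \]
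  so the loops are jointly continuous in their parameter and in $c$, including at infinite values.
  The monodromy of $T$ along each of them, computed from the section, is thus independent of $c$.

  For $c = \infty$, they are the loops $\ell_a$ in $L_1$ and $\ell_b$ in $L_2$, which give the tuples of $X_1$ and $X_2$.
  For $c = c_0$, they are the loops $\ell_a$ and $\ell_{b+c_0}$ in the coordinate $z$, which give the tuple of $T_{c_0}$.
  The tuple of $T_{c_0}$ is therefore the concatenation of those of $X_1$ and $X_2$.
\end{proof}

\subsection{Extending the universal cover}
\label{ssn:alg}

The map $c \mapsto \tbar(c)$ is a morphism to $\Conf_{m+n}$ from the complement in $\A^1_{\Q}$ of the integers $a-b$ with $a \in \abar$, $b \in \bbar$.
Let $S^{\circ}$ be the pullback of $\Hn(G,m+n)$ along it.
This is a smooth curve over $\Q$, whose points are the pairs $(c,X)$ with $X$ a marked $G$-cover branched at $\tbar(c)$.
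Let $S$ be obtained from $S^{\circ}$ by adding the points of its smooth completion where the function $c$ has a \emph{simple} pole.
We call the added $\Qbar$-points \emph{cusps}.

The curve $S^{\circ}(\C)$ is a finite covering above the punctured disk $\Delta^*$.
The connected components of this covering correspond to the poles of $c$, with degree equal to the order of the pole.
Thus each cusp $p$ has a neighborhood $\Delta_p \subset S(\C)$ that $c$ maps isomorphically onto $\Delta$, and every continuous section $\Delta^* \to S^{\circ}(\C)$ has image $\Delta_p \setminus \{p\}$ for some cusp $p$.

The morphism $c : S \to \P^1$ is \'etale, so the surface $U_S = U \times_{\P^1} S$ is normal.
By \ref{H1}, its dense open subset $U_{S^{\circ}}$ carries a $G$-cover $Y^{\circ}$ with a section above $e$, whose fiber at $(c,X)$ is $X$.
Let
\[ Y \longrightarrow U_S \]
be the normalization of $U_S$ in $Y^{\circ}$.
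It is a finite morphism which restricts to $Y^{\circ}$ above $U_{S^{\circ}}$.
The action of $G$ extends to $Y$ by functoriality.
The section extends to $S$ by the valuative criterion of properness.
All these objects are defined over $\Q$, and $Y$ and $U_S$ remain normal over $\C$.

\begin{definition}
  \label{def:type}
  Let $X_1, X_2$ be marked $G$-covers over $\Qbar$ branched at $\abar, \bbar$.
  A cusp $p$ \emph{has type $(X_1,X_2)$} if $Y \to U_S$ is \'etale above the fiber $L_1 \cup L_2$ of $U_S$ at $p$, and the restrictions of $Y$ to $L_1$ and $L_2$, with their $G$-action and marked point, are isomorphic to $X_1$ and $X_2$.
\end{definition}

In that case, the part of $Y(\C)$ above $\Delta_p \simeq \Delta$ is a local family with limit $(X_1,X_2)$.

\begin{lemma}
  \label{lem:cusp}
  Every pair $(X_1,X_2)$ as in Definition~\ref{def:type} is the type of some cusp.
\end{lemma}

\begin{proof}
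  By Lemma~\ref{lem:top}(i), there is a local family $T$ with limit $(X_1,X_2)$.

  Let $c \in \Delta^*$.
  For a small disk $D \subset \Delta^*$ around $c$, the space $U_D$ is homeomorphic over $D$ to $U_c \times D$, compatibly with $e$.
  So two $G$-covers of $U_D$ with sections above $e(D)$ are isomorphic, in a unique way, as soon as their marked fibers at $c$ are.
  Apply this to $T$ and to the restriction of $Y^{\circ}$ to the sheet of $S^{\circ}(\C)$ above $D$ that passes through $(c,T_c)$.
  It follows that $c \mapsto (c,T_c)$ is a continuous section $\Delta^* \to S^{\circ}(\C)$, and that the pullback of $Y^{\circ}$ along this section is locally isomorphic to $T$.
  Being unique, the local isomorphisms glue over $\Delta^*$.

  The section has image $\Delta_p \setminus \{p\}$ for some cusp $p$.
  Identify $U_{\Delta}$ with the part of $U_S(\C)$ above $\Delta_p$, and apply Lemma~\ref{lem:normal} with $\Omega = U_{\Delta}$ and $N = U_{\infty}$.
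  We find that $Y \to U_S$ is \'etale above $\Omega$, and that the isomorphism with $T$ extends above $\Omega$.
  By continuity, it still respects the $G$-actions and the sections.
  The restrictions of $Y$ to $L_1$ and $L_2$ are thus isomorphic to $X_1$ and $X_2$ as topological marked covers, and hence over $\Qbar$ by \ref{H2}.
\end{proof}

\subsection{Proof of the theorem}
\label{ssn:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The unit of $\Comp(G)$ is fixed by $\Gamma_{\Q}$, so we may assume that $x$ and $y$ have degrees $m,n \geq 1$.

  A cusp $p$ lies on a single irreducible component of the smooth curve $S_{\Qbar}$.
  With its cusps removed, that component is still irreducible, so the morphism $S^{\circ} \to \Hn(G,m+n)$ sends it into a single component $[p] \in \Comp(G)$.
  Since $S$ and this morphism are defined over $\Q$,
  \begin{equation}
    \label{eq:equiv}
    \sigma.[p] = [\sigma.p].
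  \end{equation}
  Moreover, Lemma~\ref{lem:top}(ii), applied to the part of $Y(\C)$ above the disk $\Delta_p$, shows that
  \begin{equation}
    \label{eq:prod}
    [p] = x_1x_2 \quad \text{if $p$ has type $(X_1,X_2)$ with $X_1 \in x_1$ and $X_2 \in x_2$.}
  \end{equation}

  Choose covers $X_1 \in x$ and $X_2 \in y$ branched at $\abar$ and $\bbar$.
  By Lemma~\ref{lem:cusp}, some cusp $p$ has type $(X_1,X_2)$.
  The morphism $Y \to U_S$, its $G$-action, its section and the curves $L_1, L_2$ are defined over $\Q$.
  Therefore the cusp $\sigma.p$ has type $(\sigma.X_1,\sigma.X_2)$, and
  \[
    \sigma.(xy)
    \overset{\eqref{eq:prod}}{=} \sigma.[p]
    \overset{\eqref{eq:equiv}}{=} [\sigma.p]
    \overset{\eqref{eq:prod}}{=} (\sigma.x)(\sigma.y).
  \]
  In particular, if $\Gamma_K$ fixes $x$ and $y$, it fixes $xy$.
\end{proof}

\begin{example}
  Let $g \in G$ have order $2$, $3$, $4$ or $6$.
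  The only generators of $\gen{g}$ are $g$ and $g^{-1}$, so the braid orbit of $(g,g^{-1})$ is the only component of degree $2$ with monodromy group $\gen{g}$.
  Galois conjugation preserves degrees and monodromy groups, so this component is defined over $\Q$.
  By Theorem~\ref{thm:main}, so is the component of $(g_1,g_1^{-1},\dots,g_s,g_s^{-1})$ for any elements $g_i$ of these orders.

  For instance, \cite[Example 5.5]{Seg} gives two conjugate elements $g,h$ of order $3$ that generate the Mathieu group $M_{23}$.
  It deduces that $(g,g^{-1},h',h'^{-1})$ represents a component of connected covers defined over $\Q$ for some undetermined conjugate $h'$ of $h$.
  One can take $h' = h$.
\end{example}

\end{document}
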